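# Sharp error bounds and exact regularity thresholds for the well-balanced approximation of thick interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutin, Coquel and LeFloch proved that their well-balanced scheme for the thick interface model converges, without a rate, when the color function $v$ is in $W^{2,\infty}$. We determine exactly which modulus of continuity of $v$ is needed. For all bounded data the threshold is the Lipschitz condition, and for all data of bounded variation it is the Osgood condition. For every modulus we prove an $L^1$ error bound and a matching lower bound. In particular, the order is $1/2$ for Lipschitz $v$, resonance included. The results for Lipschitz $v$ extend to several dimensions, with order $1/2$ on Cartesian meshes and $1/4$ on general meshes.

## 1. Introduction

The thick interface model of [1, 2] is

$$\partial_uA(u,v(x))\,\partial_tu+\partial_uB(u,v(x))\cdot\nabla u=0,\qquad u(0,\cdot)=u_0,\qquad x\in\mathbb R^d. \tag{1}$$

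In [1], $d=1$, the color function $v$ takes values in $[0,1]$, and

$$A=(1-v)\gamma_-(u)+v\gamma_+(u),\qquad B=(1-v)f^-(\gamma_-(u))+vf^+(\gamma_+(u)).$$

The coupling is not conservative. It is called *resonant* when $\partial_uB$ can vanish.

**Previous results.** Theorem 2.1 of [1] proves convergence of a well-balanced finite volume scheme for $u_0\in L^\infty$ and $v\in W^{2,\infty}$. The proof uses measure-valued solutions and gives no rate. A total variation bound is obtained only for $\gamma_\pm=\mathrm{Id}$ and the Godunov flux; in general it is said to seem "out of reach". The sequel [2] treats several dimensions and vector-valued $v$, again in $W^{2,\infty}$ and without a rate. These are the strongest results we know for these schemes.

Rates in the mesh size $h$ are known for related problems:

- For constant $v$, the rate is $h^{1/2}$ on Cartesian meshes [4], which is sharp [5]. On general meshes the rate $h^{1/4}$ is known [6, 7].
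- The rate $h^{1/4}$ holds for standard schemes for balance laws with regular coefficients [8].
- Error bounds are known for well-balanced schemes without resonance [9], and for conservative coupling of monotone fluxes [10].
- For linear transport, upwind rates are given in [11, 12]. Well-posedness and vanishing viscosity for Osgood fields are treated in [13].

**What is new.** We assume neither non-resonance nor convexity.

1. The hypothesis $W^{2,\infty}$ is weakened to $W^{1,\infty}$ in every dimension, and we obtain rates (Theorem 1).
2. In one dimension the scheme is total variation diminishing in $u$, for every coupling and every $v$. For BV data it converges whenever $v$ is Osgood continuous, with an explicit error bound (Theorem 2).
3. This bound is attained, up to constants, for every modulus of continuity. Neither the Lipschitz nor the Osgood hypothesis can be replaced by a weaker modulus (Theorem 3).

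We use the methods of Kružkov and Kuznetsov [3, 4, 14], monotone schemes [15, 16], adapted entropies [17], level-set formulations [18], weak BV estimates [7, 19], and the Markov chain interpretation of [12].

## 2. Setting and results

### 2.1 Solutions

Let $I=[u_-,u_+]$, and let $P$ be a compact convex subset of a Euclidean space. Data and solutions take values in $I$, and color functions take values in $P$. We assume that $A:I\times P\to\mathbb R$ and $B:I\times P\to\mathbb R^d$ are $C^1$, and set
$$F=(a,b)=(\partial_uA,\partial_uB).$$
We assume that $F$ has a continuous derivative in $p\in P$ and that $a\ge a_0>0$. "BV" means finite total variation; integrability is not required.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ with $\omega(0)=0<\omega(r)$ for $r>0$. It is *Osgood* if $\int_0^1dr/\omega(r)=\infty$. We say that $v$ has modulus $\omega$ if $|v(x)-v(y)|\le\omega(|x-y|)$.

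Write $z=(t,x)$ and $\Omega=(0,\infty)\times\mathbb R^d$, and put
$$Q(u,k,p)=(Q^t,Q^x)=\int_{u\wedge k}^{u\vee k}F(\xi,p)\,d\xi .$$
This is symmetric in $u,k$ and satisfies

$$a_0|u-k|\le Q^t\le|Q|\le C|u-k|,\qquad |Q(u,k,p)-Q(u,k,q)|\le C|p-q|\,|u-k|. \tag{2}$$

For Lipschitz $v$ and $k\in I$, define the distribution

$$\mathcal D_k(u,v)=\operatorname{div}_zQ(u,k,v)-\int_{u\wedge k}^{u\vee k}\operatorname{div}_x[b(\xi,v(x))]\,d\xi . \tag{3}$$

We have $Q=\int_I\operatorname{sgn}(\xi-k)F\,(1_{u>\xi}-1_{k>\xi})\,d\xi$. So if $u\in BV_{loc}(\Omega)$, the product rule gives

$$\mathcal D_k(u,v)=\int_I\operatorname{sgn}(\xi-k)\,F(\xi,v(x))\cdot D_z1_{\{u>\xi\}}\,d\xi . \tag{4}$$

For such $u$, formula (4) defines a measure for every continuous $v$. By the coarea formula,

$$|\mathcal D_k(u,v)-\mathcal D_k(u,\bar v)|\le C\|v-\bar v\|_\infty\,|Du| . \tag{5}$$

**Definition.** For Lipschitz $v$, an *entropy solution* is a function $u\in C([0,\infty);L^1_{loc})$ with $u(0)=u_0$ and $\mathcal D_k(u,v)\le0$ in $\Omega$ for all $k\in I$. For continuous $v$ and $d=1$, a *BV solution* satisfies the same conditions and, for some $V<\infty$,

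$$TV(u(t))\le V,\qquad \|u(t)-u(s)\|_{L^1}\le V|t-s|\qquad(s,t\ge0). \tag{6}$$

Lemma 1 below shows that, for Lipschitz $v$, these entropy inequalities are equivalent to those of [1].

### 2.2 The scheme

Fix $c_0\in(0,1]$ and $\Lambda>0$. A mesh of size $h\le1$ is a partition of $\mathbb R^d$ into polyhedra $K$ with
$$\operatorname{diam}K\le h/c_0,\qquad |K|\ge c_0h^d,\qquad |\partial K|\le h^{d-1}/c_0 .$$
A face $e$ separates cells $K$ and $K'$, and $\mathbf n_{K,e}$ is its unit normal pointing out of $K$. If $d=1$, then $|e|=1$. The time step is $\tau\le h/c_0$, and we put $t^n=n\tau$ and $\lambda=\tau/h$.

Each face carries a value $v_e$, which is any average of $v$ over points within distance $h/c_0$ of $e$. It also carries a numerical flux $G_{K,e}:I^2\to\mathbb R$. This flux is nondecreasing in its first argument, nonincreasing in its second, and $\Lambda$-Lipschitz in each. It satisfies
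$$G_{K,e}(\xi,\xi)=B(\xi,v_e)\cdot\mathbf n_{K,e},\qquad G_{K,e}(\xi,\zeta)=-G_{K',e}(\zeta,\xi).$$
Given weights $\alpha_{K,e}\ge0$ with $\sum_{e\subset\partial K}\alpha_{K,e}=1$, put
$$A_K(\xi)=\sum_{e\subset\partial K}\alpha_{K,e}A(\xi,v_e),\qquad R_{K,e}(\xi,\zeta)=G_{K,e}(\xi,\zeta)-G_{K,e}(\xi,\xi).$$
The scheme starts from the cell averages $u_K^0$ of $u_0$ and reads

$$A_K(u_K^{n+1})=H_K(u^n):=A_K(u_K^n)-\frac{\tau}{|K|}\sum_{e\subset\partial K}|e|\,R_{K,e}(u_K^n,u_{K'}^n). \tag{7}$$

Set $u_h=u_K^n$ on $[t^n,t^{n+1})\times K$. We consider three cases.

**(U) The scheme of [1].** Here $d=1$, $K_j=((j-\frac12)h,(j+\frac12)h)$ and $\alpha_{K,e}=\frac12$. The value $v_{j+1/2}$ is the mean of $v$ over $(jh,(j+1)h)$. The CFL condition is that the half-cell updates be monotone:

$$\xi\mapsto A(\xi,v_e)-2\lambda R_{K,e}(\xi,\zeta)\ \text{ is nondecreasing}. \tag{8}$$

**(C) Cartesian meshes.** The cells form a grid of cubes of side $h$, $\alpha_{K,e}=\frac1{2d}$, and $H_K$ is nondecreasing in $u_K$. Moreover $R_{K,e}(\xi,\zeta)=R(\xi,\zeta;\mathbf n_{K,e},v_e)$, where $R$ is $\Lambda|\xi-\zeta|$-Lipschitz in its last argument. The Godunov, Engquist–Osher and Lax–Friedrichs fluxes have this form.

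**(G) General meshes**, with $4\Lambda\tau|\partial K|\le a_0|K|$.

Theorem 2 also uses the following bound on the numerical viscosity:

$$2\lambda\big(|R_{K,e}(\xi,\zeta)|+|R_{K',e}(\zeta,\xi)|\big)\le|A(\xi,v_e)-A(\zeta,v_e)| . \tag{9}$$

*Remarks on the CFL conditions.* Since $R_{K,e}(\xi,\zeta)$ has the sign of $\xi-\zeta$, condition (8) gives

$$\lambda R_{K,e}(\xi,\zeta)=c_{K,e}\,\big(A(\xi,v_e)-A(\zeta,v_e)\big),\qquad c_{K,e}=c_{K,e}(\xi,\zeta)\in[0,\tfrac12]. \tag{10}$$

Thus (9) follows from (8) after halving the time step.

For the Godunov and Engquist–Osher fluxes, $|\partial_\xi R_{K,e}|\le|b(\xi,v_e)|$, and the bracket in (9) is at most $|\int_\xi^\zeta|b(s,v_e)|\,ds|$. For these fluxes, both (8) and (9) therefore follow from the condition $\lambda|b|/a\le\frac12$ of [1].

For an arbitrary monotone flux, the CFL condition must involve $G$, as (8) does. For example, $A=u$, $B=0$, $G=q(\xi-\zeta)/2$ is unstable when $\lambda q>1$. The monotonicity (8) is the property behind the subcell maximum principle and entropy inequalities used in [1].

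### 2.3 Results

Constants $C$ depend only on $d,I,P,A,B,c_0,\Lambda$. Constants $C_T$ may also depend on $T$ and on the Lipschitz constant $L$ of $v$.

**Theorem 1 (Lipschitz color functions).** *Let $v$ be Lipschitz and $u_0:\mathbb R^d\to I$ measurable.*

*(a) There is a unique entropy solution $u$. In cases (U), (C) and (G), $u_h\to u$ in $L^\infty(0,T;L^p_{loc})$ for all $T<\infty$ and $1\le p<\infty$.*

*(b) In cases (U) and (C), $TV(u_h(t))\le C\mathrm e^{CLt}\,TV(u_0)$, and*
$$\sup_{t\le T}\|u_h(t)-u(t)\|_{L^1}\le C_T\sup_{|y|\le\sqrt h}\|u_0(\cdot+y)-u_0\|_{L^1}\le C_T\,TV(u_0)\sqrt h .$$

*(c) In case (G),*
$$\sup_{t\le T}\int|u_h-u|(t,x)\,\mathrm e^{-|x|}\,dx\le C_T(1+TV(u_0))\,h^{1/4}.$$

The conclusions transfer to the variables $w=A(u,v)$ and $w_h=A(u_h,v_h)$ of [1] on bounded sets, since $|w_h-w|\le C(|u_h-u|+Lh)$.

Given a modulus $\omega$, define $r_h(t)$ by

$$r_h'=\Theta(r_h),\qquad r_h(0)=h,\qquad \Theta(r)=\omega(r)+\frac hr . \tag{11}$$

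Equivalently, $\int_h^{r_h(t)}dr/\Theta(r)=t$. By monotone convergence, for $t>0$ we have $r_h(t)\to0$ as $h\to0$ if and only if $\omega$ is Osgood.

**Theorem 2 (arbitrary moduli).** *Consider case (U) with (9), and let $u_0$ be BV.*

*(a) For arbitrary values $v_e\in P$, the function $t\mapsto TV(u_h(t))$ is nonincreasing.*

*(b) If $v$ has modulus $\omega$, there is a BV solution $u$ such that, for all $h\le 1$ and $t\ge0$,*
$$\|u_h(t)-u(t)\|_{L^1}\le C\,TV(u_0)\,r_h(Ct).$$

*(c) If $\omega$ is Osgood, the BV solution is unique and $\sup_{t\le T}\|u_h(t)-u(t)\|_{L^1}\to0$ for every $T$.*

For an interface of thickness $\eta$, that is $\omega(r)=r/\eta$, equation (11) gives

$$r_h(t)^2=h^2\mathrm e^{2t/\eta}+h\eta\,(\mathrm e^{2t/\eta}-1). \tag{12}$$

**Theorem 3 (sharpness).** *Take $\gamma_\pm=\mathrm{Id}$, $f^\pm(w)=\pm w$, $I=P=[0,1]$, and the scheme (U) with a fixed $\lambda\le\frac12$. Let $\omega\le1$ be any modulus.*

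*(a) There is a $v$ with modulus $\omega$ for which $u=u_0=1_{x>0}$ is a BV solution and the Lax–Friedrichs scheme with viscosity $1$ satisfies*
$$\|u_h(t^n)-u(t^n)\|_{L^1}\ge\tfrac18\,r_h(t^n/36)\qquad\text{for all }h,n .$$

*(b) If $\omega$ is not Osgood, there are a $v$ with modulus $\omega$ and Riemann data for which the Godunov approximations have no limit in $\mathcal D'(\Omega)$ as $h\to0$. BV solutions are then not unique.*

*(c) If $\omega(r)/r$ is unbounded, there are a $v$ with modulus $\omega$ and a measurable $u_0:\mathbb R\to\{0,1\}$ for which the Godunov approximations have no limit in $\mathcal D'((0,T)\times\mathbb R)$, for any $T>0$.*

Replacing $\omega$ by $\min(\omega,1)$ affects neither the Lipschitz nor the Osgood property. The three theorems therefore give the following.

**Corollary 4.** *The schemes (U) satisfying (9) converge for all couplings, all $v$ with modulus $\omega$, and*

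- *all bounded data, if and only if $\omega(r)=O(r)$;*
- *all BV data, if and only if $\omega$ is Osgood.*

## 3. Equivalence of the entropy conditions

Let $v$ be Lipschitz and $u:\Omega\to I$ measurable. For $\psi(\xi,z)$ with compact support in $I\times\Omega$, put
$$\mathcal E(\psi)=\int_\Omega\int_{u_-}^{u(z)}\operatorname{div}_z\big[\psi(\xi,z)F(\xi,v(x))\big]\,d\xi\,dz .$$
The lower limit $u_-$ can be replaced by any constant in $I$. Hence
$$\langle\mathcal D_k(u,v),\phi\rangle=-\mathcal E(\operatorname{sgn}(\xi-k)\phi).$$
The entropy inequalities of [1], written in weak form, say that

$$\mathcal E\big(\mathcal U'(A(\xi,v(x)))\,\phi(z)\big)\ge0\quad\text{for all smooth convex }\mathcal U\text{ and }0\le\phi\in C_c^\infty(\Omega). \tag{13}$$

**Lemma 1.** *Condition (13) holds if and only if $\mathcal D_k(u,v)\le0$ for all $k\in I$.*

*Proof.* We show that each condition is equivalent to

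$(*)$ $\mathcal E(\psi)\ge0$ for every compactly supported Lipschitz $\psi$ that is nondecreasing in $\xi$.

Clearly $(*)$ implies (13). It implies $\mathcal D_k\le0$ by approximating the sign function.

For the converses, note that $\mathcal E$ is continuous under uniform convergence with bounded Lipschitz constants and a common compact support, because the gradients then converge weak-$*$. Also, either condition gives $\mathcal E(\psi)=0$ when $\psi$ is independent of $\xi$: take $k=u_\pm$, or $\mathcal U'=\pm1$.

Suppose $\mathcal D_k\le0$ for all $k$. By mollification we may take $\psi$ smooth. Then $(*)$ follows from
$$\psi(\xi,z)=\tfrac12\big(\psi(u_-,z)+\psi(u_+,z)\big)+\tfrac12\int_I\operatorname{sgn}(\xi-k)\,\partial_k\psi(k,z)\,dk .$$

Suppose (13) holds. Write $\psi(\xi,z)=\Psi(A(\xi,v(x)),z)$, where $\Psi(w,z)$ is Lipschitz, nondecreasing in $w$, and extended by constants in $w$ outside $A(I,v(x))$. A mollification of $\Psi$ in $(w,z)$ has the form
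$$\Psi_0(z)+\int\chi(w-\kappa)\,\phi_\kappa(z)\,d\kappa,$$
where $\chi$ is a smoothed Heaviside function and $\phi_\kappa\ge0$. Apply (13) with $\mathcal U'=\chi(\cdot-\kappa)$, integrate in $\kappa$, and pass to the limit. ∎

## 4. Discrete estimates

For $e=K|K'$, put
$$j_e^n=|u_K^n-u_{K'}^n|,\qquad \mu_e^n=\max_{\xi\text{ between }u_K^n,\,u_{K'}^n}|G_{K,e}(u_K^n,u_{K'}^n)-G_{K,e}(\xi,\xi)|\le\Lambda j_e^n .$$
For $0\le\sigma\le1$, let $W(x)=\mathrm e^{-\sigma|x|}$ and $\|g\|_{(\sigma)}=\int|g|W$. Let $W_K$ and $W_e$ be the values of $W$ at fixed points $x_K\in K$ and $x_e\in e$.

The map $\xi\mapsto G_{K,e}(\xi,\xi)$ is $\Lambda$-Lipschitz, because the increments due to its two arguments have opposite signs. In all three cases, $H_K$ is therefore nondecreasing in every argument. Also $H_K(k)=A_K(k)$ for constants $k$. Hence (7) has a unique solution $u_K^{n+1}\in I$, and

$$a_0|K|\,|u_K^{n+1}-u_K^n|\le|K|\,|A_K(u_K^{n+1})-A_K(u_K^n)|\le\tau\sum_{e\subset\partial K}|e|\,\mu_e^n . \tag{14}$$

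By mesh regularity, the cell averages $g_K$ of a BV function $g$ satisfy

$$\sum_K\int_K|g-g_K|+h\sum_e|e|\,|g_K-g_{K'}|\le\frac C{h^d}\int_{|y|\le Ch}\|g(\cdot+y)-g\|_{L^1}\,dy\le Ch\,TV(g). \tag{15}$$

**Proof of Theorem 2(a).** Define half-cell states $u_{K,e}$ by
$$A(u_{K,e},v_e)=A(u_K^n,v_e)-2\lambda R_{K,e}(u_K^n,u_{K'}^n).$$
By (9) and the sign of $R$, these states exist and the list $u_K^n,\ u_{K,e},\ u_{K',e},\ u_{K'}^n$ is monotone. Equation (7) says that
$$\sum_{e\subset\partial K}\big(A(u_K^{n+1},v_e)-A(u_{K,e},v_e)\big)=0 .$$
So $u_K^{n+1}$ lies between the two half-cell states of $K$.

Starting from the sequence $(u_K^n)$, insert the half-cell states, delete the old values, insert the values $u_K^{n+1}$, and delete the half-cell states. The insertions preserve the total variation, and the deletions do not increase it. ∎

**Lemma 2.** *Let $v$ be $L$-Lipschitz.*

*(a) Two solutions of the same scheme satisfy*
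$$\|u_h(t)-\tilde u_h(t)\|_{(\sigma)}\le C\mathrm e^{C(L+\sigma)t}\|u_0-\tilde u_0\|_{(\sigma)}.$$

*(b) In cases (U) and (C), $TV(u_h(t))\le C\mathrm e^{CLt}\,TV(u_0)$.*

*(c) In case (G), with $\sigma=1$,*
$$\sum_{t^n\le T}\tau\sum_e|e|W_e\,\mu_e^n\le C_Th^{-1/2}.$$

*Proof.* (a) It suffices to iterate the following inequality for grid functions $u,\tilde u$:

$$\sum_KW_K|K|\,|H_K(u)-H_K(\tilde u)|\le\big(1+C(L+\sigma)\tau\big)\sum_KW_K|K|\,|A_K(u_K)-A_K(\tilde u_K)| . \tag{16}$$

We prove it for $\sigma>0$; the case $\sigma=0$ follows by monotone convergence. Replacing $u,\tilde u$ by $u\vee\tilde u$ and $u\wedge\tilde u$, we may assume $u\ge\tilde u$ and drop the absolute values.

The terms $G_{K,e}(u_K,u_{K'})-G_{K,e}(\tilde u_K,\tilde u_{K'})$ cancel across each face, up to the factor $|W_K-W_{K'}|\le C\sigma hW_K$. The remaining flux terms of the cell $K$ are
$$\sum_{e\subset\partial K}|e|\big(B(u_K,v_e)-B(\tilde u_K,v_e)\big)\cdot\mathbf n_{K,e}.$$
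Since $\sum_e|e|\mathbf n_{K,e}=0$, this is bounded by $CLh|\partial K|\,|u_K-\tilde u_K|$. Finally $h|\partial K|\le C|K|$, and (16) follows.

(b) In case (U), put $\Delta_e^n=|A(u_K^n,v_e)-A(u_{K'}^n,v_e)|$. Replacing $A_K$ by $A(\cdot,v_e)$ on both sides of (7) makes an error of at most $CLh|u_K^{n+1}-u_K^n|$. Let $e_1$ and $e_2$ be the other faces of $K$ and $K'$. By (10),
$$\Delta_e^{n+1}\le(1-c_{K,e}-c_{K',e})\Delta_e^n+c_{K,e_1}\Delta_{e_1}^n+c_{K',e_2}\Delta_{e_2}^n+CLh\big(|u_K^{n+1}-u_K^n|+|u_{K'}^{n+1}-u_{K'}^n|\big).$$
Summing and using (14) gives $\sum_e\Delta_e^{n+1}\le(1+CL\tau)\sum_e\Delta_e^n$.

In case (C), let $\tilde u^n$ be the translate of $u^n$ by one cell in a coordinate direction. It solves (7) with translated values $v_e$, which differ from the original ones by $O(Lh)$. By (14) and the hypothesis on $R$,
$$|A_K(\tilde u_K^{n+1})-H_K(\tilde u^n)|\le CL\tau\sum_{K'}|\tilde u_{K'}^n-\tilde u_K^n| .$$
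Let $Y^n$ be the sum over the $d$ directions of $h^{d-1}\sum_K|A_K(\tilde u_K^n)-A_K(u_K^n)|$. Then (16) with $\sigma=0$ gives $Y^{n+1}\le(1+CL\tau)Y^n$.

Both $\sum_e\Delta_e^n$ and $Y^n$ are comparable to $TV(u_h(t^n))$, and (15) bounds their initial values.

(c) We multiply (7) by $W_K|K|u_K^n$ and sum over $K$. We omit the index $n$ on face quantities.

Let $S_K(\xi)=\int_{u_-}^\xi sA_K'(s)\,ds$ and $\Delta A_K=A_K(u_K^{n+1})-A_K(u_K^n)$. By (14), Cauchy–Schwarz and the CFL condition,
$$S_K(u_K^{n+1})-S_K(u_K^n)-u_K^n\Delta A_K=\int_{u_K^n}^{u_K^{n+1}}(s-u_K^n)A_K'(s)\,ds\le\frac{(\Delta A_K)^2}{2a_0}\le\frac{\tau}{8\Lambda|K|}\sum_{e\subset\partial K}|e|\mu_e^2 .$$

Let $\Psi_{K,e}(\xi)=\int_{u_-}^\xi s\,b(s,v_e)\cdot\mathbf n_{K,e}\,ds$. Integration by parts gives
$$u_KR_{K,e}(u_K,u_{K'})+u_{K'}R_{K',e}(u_{K'},u_K)=D_e-\Psi_{K,e}(u_K)-\Psi_{K',e}(u_{K'}),$$
where
$$D_e=\int_{u_{K'}}^{u_K}\big(G_{K,e}(u_K,u_{K'})-G_{K,e}(\xi,\xi)\big)\,d\xi .$$
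The integrand has the sign of $u_K-u_{K'}$ and is $\Lambda$-Lipschitz. Its absolute value has maximum $\mu_e$ on an interval of length at least $\mu_e/\Lambda$. Hence $D_e\ge\mu_e^2/(2\Lambda)$.

As in (a), $|\sum_{e\subset\partial K}|e|\Psi_{K,e}(u_K)|\le CL|K|$. Replacing $W_K$ by $W_e$ in the face terms costs $O(\tau)$, because $\sum_e|e|W_e\le C/h$. Each face belongs to two cells, so
$$\sum_KW_K|K|\big(S_K(u_K^{n+1})-S_K(u_K^n)\big)+\frac\tau{4\Lambda}\sum_e|e|W_e\mu_e^2\le C(1+L)\tau .$$
Sum over $n$ and apply Cauchy–Schwarz. ∎

## 5. Consistency and comparison

In this section $\bar v:\mathbb R^d\to P$ is an auxiliary $\bar L$-Lipschitz function. Put
$$\bar\delta=\|v-\bar v\|_\infty,\qquad \delta=\sup\{|v_e-\bar v(x)|:\ x\in\overline K,\ e\subset\partial K\},\qquad \Pi_e^n=[t^n,t^{n+1}]\times\overline{K\cup K'} .$$

**Lemma 3.** *Let $t_1\le t_2$ be grid times, let $k\in I$, and let $\phi\ge0$ be Lipschitz with compact support. Then*
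$$\int_{(t_1,t_2]\times\mathbb R^d}\phi\;d\mathcal D_k(u_h,\bar v)\le C\sum_{t_1\le t^n<t_2}\tau\sum_e|e|\Big(\mu_e^n\operatorname*{osc}_{\Pi_e^n}\phi+\delta\,j_e^n\max_{\Pi_e^n}\phi\Big).$$

*Proof.* Fix $n$ and put
$$J_K=|A_K(u_K^{n+1})-A_K(k)|-|A_K(u_K^n)-A_K(k)|,$$
$$\mathcal R_{K,e}=R_{K,e}(u_K^n\vee k,u_{K'}^n\vee k)-R_{K,e}(u_K^n\wedge k,u_{K'}^n\wedge k).$$
Monotonicity gives $|H_K(u^n)-H_K(k)|\le H_K(u^n\vee k)-H_K(u^n\wedge k)$, that is,

$$|K|J_K+\tau\sum_{e\subset\partial K}|e|\,\mathcal R_{K,e}\le0 . \tag{17}$$

In each term of $\mathcal R_{K,e}$, the two arguments are either equal, or lie between $u_K^n$ and $u_{K'}^n$ in the same order. Monotonicity of $G$ then gives $|\mathcal R_{K,e}|\le2\mu_e^n$. By (14), $|K||J_K|\le\tau\sum_e|e|\mu_e^n$.

By (4), the measure $\mathcal D_k(u_h,\bar v)$ consists of two kinds of pieces. On $\{t^{n+1}\}\times K$ it has density
$$\int_{u_K^n}^{u_K^{n+1}}\operatorname{sgn}(\xi-k)\,a(\xi,\bar v(x))\,d\xi=J_K+O\big(\delta|u_K^{n+1}-u_K^n|\big).$$
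On $(t^n,t^{n+1})\times e$ it has density
$$\int_{u_K^n}^{u_{K'}^n}\operatorname{sgn}(\xi-k)\,b(\xi,\bar v(x))\cdot\mathbf n_{K,e}\,d\xi=\mathcal R_{K,e}+\mathcal R_{K',e}+O(\delta j_e^n).$$
Here we used $R_{K,e}(\xi,\zeta)+R_{K',e}(\zeta,\xi)=(B(\zeta,v_e)-B(\xi,v_e))\cdot\mathbf n_{K,e}$.

Integrate against $\phi$. In the terms containing $J_K$ or $\mathcal R_{K,e}$, replace $\phi$ by $\phi(t^n,x_K)$. By (14) and the bounds above, these replacements and the $O(\cdot)$ terms are bounded by the claimed right-hand side. What remains is nonpositive by (17). ∎

**Lemma 4.** *Let $u$ be either a BV solution, or an entropy solution with $\bar v=v$. In the second case, omit the terms containing $\bar\delta$ below. Let $0\le t_1\le t_2$ and $\varepsilon>0$, and put*
$$N_\varepsilon=\sup\{\|u(t+s,\cdot+y)-u(t)\|_{(\sigma)}:\ t\le t_2,\ 0\le s\le\varepsilon,\ |y|\le\varepsilon\}.$$
*Then $E(t)=\|\tilde u(t)-u(t)\|_{(\sigma)}$ satisfies*
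$$E(t_2)\le C\mathrm e^{C(\bar L+\sigma)(t_2-t_1)}\Big(E(t_1)+N_\varepsilon+\bar\delta\,|Du|\big((t_1,t_2+\varepsilon)\times\mathbb R^d\big)+Z\Big)$$
*in each of the following situations.*

*(i) $\tilde u$ is a solution of the same kind as $u$, and $Z=\bar\delta\,|D\tilde u|((t_1,t_2)\times\mathbb R^d)$.*

*(ii) $\tilde u=u_h$, $t_1$ is a grid time, $\varepsilon\ge h+\tau$, and*
$$Z=\sum_{t_1\le t^n\le t_2-\tau}\tau\sum_e|e|W_e\Big(\big(\tfrac h\varepsilon+\sigma h\big)\mu_e^n+\delta j_e^n\Big).$$

*Proof.* By monotone convergence we may assume $\sigma>0$. Let $t\in[t_1,t_2]$, taken to be a grid time in case (ii), and let $S=(t_1,t]\times\mathbb R^d$. For compactly supported Lipschitz $\phi\ge0$, formula (3) gives

$$\Big[\int Q^t(\tilde u,k,\bar v)\phi\,dx\Big]_{t_1}^{t}\le\int_S\big(Q(\tilde u,k,\bar v)\cdot\nabla_z\phi+C\bar L|\tilde u-k|\phi\big)\,dz+\mathrm{Res}(\phi). \tag{18}$$

In case (i), $\mathrm{Res}(\phi)=C\bar\delta\int_S\phi\,d|D\tilde u|$, by (5) and time continuity. In case (ii), $\mathrm{Res}(\phi)$ is the bound of Lemma 3. In both cases it is independent of $k$.

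Let $\rho$ be a smooth probability density with compact support in $(0,1)\times\{|x|<1\}$, and let $\rho_\varepsilon=\varepsilon^{-d-1}\rho(\cdot/\varepsilon)$. For $z\in S$, the function $\rho_\varepsilon(\cdot-z)$ has compact support in $\Omega$. So (3) and (5) give

$$0\le\int\big(Q(u(z'),k,\bar v(x'))\cdot\nabla\rho_\varepsilon+C\bar L|u(z')-k|\rho_\varepsilon\big)\,dz'+C\bar\delta\int\rho_\varepsilon\,d|Du|(z'), \tag{19}$$

where the kernels are evaluated at $z'-z$.

In (18), take $k=u(z')$ and $\phi(z)=W(x)\rho_\varepsilon(z'-z)$, and integrate over $z'\in\Omega$. In (19), take $k=\tilde u(z)$, multiply by $W(x)$, and integrate over $S$. Add the two inequalities. By (2), the terms containing $\nabla\rho_\varepsilon$ combine to
$$W\big[Q(u(z'),\tilde u(z),\bar v(x'))-Q(u(z'),\tilde u(z),\bar v(x))\big]\cdot\nabla\rho_\varepsilon\le C\bar L\,W\,|\tilde u(z)-u(z')|\,\varepsilon|\nabla\rho_\varepsilon| .$$
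Since $|\nabla W|\le\sigma W$ and $\int(\rho_\varepsilon+\varepsilon|\nabla\rho_\varepsilon|)\le C$, all the volume terms together are at most
$$C(\bar L+\sigma)\int_{t_1}^t(E+N_\varepsilon).$$
The boundary term at a time $s\in\{t_1,t\}$ lies between $a_0(E(s)-N_\varepsilon)$ and $C(E(s)+N_\varepsilon)$.

The integral of $\mathrm{Res}(\phi)$ over $z'$ is at most $CZ$. This is clear in case (i). In case (ii) it follows from $\operatorname{diam}\Pi_e^n\le Ch\le C\varepsilon$, which gives
$$\int\max_{\Pi_e^n}\phi\,dz'\le CW_e,\qquad \int\operatorname*{osc}_{\Pi_e^n}\phi\,dz'\le CW_e\Big(\frac h\varepsilon+\sigma h\Big).$$
Thus
$$E(t)+N_\varepsilon\le C\Big(E(t_1)+N_\varepsilon+\bar\delta|Du|\big((t_1,t_2+\varepsilon)\times\mathbb R^d\big)+Z\Big)+C(\bar L+\sigma)\int_{t_1}^t(E+N_\varepsilon).$$
In case (ii) this extends to all $t\in[t_1,t_2]$, because $E(t)\le E(t^n)+N_\varepsilon$ on $[t^n,t^{n+1})$. Gronwall's lemma concludes the proof. ∎

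## 6. Proofs of Theorems 1 and 2

### Existence for BV data

For Theorem 1, use the Cartesian Godunov scheme with a small fixed $\lambda$, together with Lemma 2(b). For Theorem 2, use Theorem 2(a). In both cases, (14) and (15) give, for $s,t\le T$,
$$TV(u_h(t))\le V,\qquad\|u_h(t)-u_h(s)\|_{L^1}\le V(|t-s|+\tau).$$
Here $V=C_T\,TV(u_0)$ for Theorem 1. For Theorem 2, $V=C\,TV(u_0)$ is independent of $T$.

By BV compactness and the Arzelà–Ascoli argument, every sequence $h\to0$ has a subsequence converging in $L^1_{loc}$, locally uniformly in time. The limit $u$ satisfies $u(0)=u_0$ and the bounds (6) for $s,t\le T$.

Fix a Lipschitz $\bar v$ and $0\le\phi\in C_c^\infty(\Omega)$. Formula (3) passes to the limit, and Lemma 3 gives
$$\langle\mathcal D_k(u,\bar v),\phi\rangle\le C_\phi V\|v-\bar v\|_\infty .$$
For Theorem 1 take $\bar v=v$. For Theorem 2 let $\bar v\to v$ uniformly and use (5). In both cases $\mathcal D_k(u,v)\le0$.

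### Proof of Theorem 1

Take $\bar v=v$ throughout, so that $\delta\le CLh$.

*Well-posedness.* Apply Lemma 4(i) with $\sigma>0$. Time continuity gives $N_\varepsilon\to0$ as $\varepsilon\to0$. Hence

$$\|u(t)-\tilde u(t)\|_{(\sigma)}\le C\mathrm e^{C(L+\sigma)t}\|u_0-\tilde u_0\|_{(\sigma)}, \tag{20}$$

and this extends to $\sigma=0$. Uniqueness follows. Existence for general data follows from (20), because $I$-valued BV functions are dense for $\|\cdot\|_{(1)}$.

*Part (b).* The variation bound is Lemma 2(b). For BV data, apply Lemma 4(ii) with $\sigma=0$, $t_1=0$ and $\varepsilon=\sqrt h+\tau$. Each of $E(0)$, $N_\varepsilon$ and $Z$ is at most $C_T\,TV(u_0)\sqrt h$, and so is the error.

For general data, let $\varpi=\sup_{|y|\le\sqrt h}\|u_0(\cdot+y)-u_0\|_{L^1}$. The mollification $\tilde u_0$ of $u_0$ at scale $\sqrt h$ satisfies $\|\tilde u_0-u_0\|_{L^1}\le\varpi$ and $TV(\tilde u_0)\le C\varpi/\sqrt h$. Combine the BV estimate for $\tilde u_0$ with (20) and Lemma 2(a).

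*Part (c).* Apply Lemma 4(ii) with $\sigma=1$, $t_1=0$ and $\varepsilon=h^{1/4}+\tau$. By Lemma 2(c), the terms of $Z$ containing $\mu_e^n$ sum to at most $C_Th^{1/4}$.

For the other terms, compare $u_K^n$ with the cell averages of $u(t^n)$. By (15),
$$h\sum_e|e|W_e\,j_e^n\le CE(t^n)+Ch\,TV(u(t^n)).$$
Therefore, for $t\le T$,
$$E(t)\le C_T(1+TV(u_0))h^{1/4}+C_T\sum_{t^{n+1}\le t}\tau E(t^n).$$
The discrete Gronwall lemma gives (c).

*Convergence.* Parts (b) and (c) give convergence in $\|\cdot\|_{(1)}$, uniformly on $[0,T]$, for BV data. Density, (20) and Lemma 2(a) extend it to all data. Boundedness then gives convergence in $L^p_{loc}$. ∎

### Proof of Theorem 2(b) and (c)

The idea is to smooth $v$ at the scale of the current error, and to change this scale as the error grows.

Replacing $\omega$ by $\min(\omega,1+\operatorname{diam}P)$ only decreases $r_h$, so we may assume $\omega\le C$. Let $u$ be the BV solution constructed above, with $V=C\,TV(u_0)$, and let $E(t)=\|u_h(t)-u(t)\|_{L^1}$. Enlarging $C$, we have $E(0)\le Vh$ by (15). Put $\vartheta(r)=r/\Theta(r)$. For $r\ge h$ we have $\vartheta(r)\ge r/C$.

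**Claim.** There is a constant $\Gamma\ge2$, with the same dependence as $C$, such that for all $r\ge h$ and $s\ge0$,
$$E\le Vr\ \text{ on }[0,s]\quad\Longrightarrow\quad E\le\Gamma Vr\ \text{ on }[0,s+\vartheta(r)].$$

To prove this, let $\bar v(x)=r^{-1}\int_x^{x+r}v$. Then $\bar L\le\omega(r)/r$ and $\delta+\bar\delta\le C\omega(r)$. Apply Lemma 4(ii) with $\sigma=0$ and $\varepsilon=r+\tau$. Take for $t_1$ the last grid time not after $s$, and take $t_2\in[s,s+\vartheta(r)]$. Then $t_2-t_1+\varepsilon\le C\vartheta(r)$. By (6) and Theorem 2(a),
$$\bar L(t_2-t_1)\le C,\qquad N_\varepsilon\le CVr,$$
$$\bar\delta|Du|\big((t_1,t_2+\varepsilon)\times\mathbb R\big)+Z\le CV\vartheta(r)\Theta(r)=CVr .$$
This proves the claim.

Let $\ell_i=\Gamma^ih$, $s_0=0$ and $s_{i+1}=s_i+\vartheta(\ell_i)$. Then $s_i\to\infty$, and by induction $E\le\Gamma V\ell_i$ on $[0,s_{i+1}]$. The function $\vartheta(r)/r^2=1/(r\omega(r)+h)$ is nonincreasing, so
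$$\int_{\ell_i}^{\ell_{i+1}}\frac{dr}{\Theta(r)}=\int_{\ell_i}^{\ell_{i+1}}\frac{\vartheta(r)}{r^2}\,r\,dr\le\Gamma^2\vartheta(\ell_i).$$
Summing gives $\ell_i\le r_h(\Gamma^2s_i)$. For $t\in[s_i,s_{i+1}]$ we obtain $E(t)\le\Gamma V\,r_h(\Gamma^2t)$, which is (b).

For (c), let $u,\tilde u$ be BV solutions with the same data, both satisfying (6) with a common $V$. Repeat the argument with Lemma 4(i), with $h=\tau=0$, $t_1=s$, and $\ell_i=\Gamma^i\ell_0$ for an arbitrary $\ell_0>0$. This gives
$$\|u(t)-\tilde u(t)\|_{L^1}\le\Gamma V\ell,\qquad\text{where}\quad\int_{\ell_0}^{\ell}\frac{dr}{\omega(r)}=\Gamma^2t .$$
If $\omega$ is Osgood, then $\ell\to0$ as $\ell_0\to0$, so $u=\tilde u$. Convergence follows from (b). ∎

## 7. Proof of Theorem 3

The equation is $u_t+\beta(x)u_x=0$ with $\beta=2v-1$. Let $\beta_e=2v_e-1$. Put $q_e=1$ for the Lax–Friedrichs flux and $q_e=|\beta_e|$ for the Godunov flux. The scheme is

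$$u_j^{n+1}=u_j^n+\tfrac\lambda2(q-\beta)_{j+1/2}\,(u_{j+1}^n-u_j^n)-\tfrac\lambda2(q+\beta)_{j-1/2}\,(u_j^n-u_{j-1}^n). \tag{21}$$

It satisfies (8) and (9).

Suppose $u_0$ increases from $0$ to $1$. Taking differences in (21) shows that $u_h(t^n,\cdot)$ is the distribution function of a Markov chain $X_n$ on the faces. From a face $e$, the chain jumps by $\pm h$ with probability $\lambda(q_e\pm\beta_e)/2$, and otherwise stays.

For $i\ge0$, put $y_i=(i+\frac12)h$ and $\omega_i=h^{-1}\int_{ih}^{(i+1)h}\omega$. The ratio $\omega_i/y_i$ is a weighted mean over $(ih,(i+1)h)$ of the nonincreasing function $\omega(r)/r$. Hence

$$\omega_i\ge\tfrac12\,\omega((i+1)h),\qquad \omega_{i-1}\ge\Big(1-\frac1{i+1/2}\Big)\omega_i\quad(i\ge1). \tag{22}$$

### (a) The lower bound

Let $\beta(x)=\operatorname{sgn}(x)\,\omega(|x|)$. Then $v$ has modulus $\omega$. Since $\beta(0)=0$, formula (4) shows that $u=1_{x>0}$ is a BV solution. We have $|X_0|=y_0$ and
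$$\|u_h(t^n)-u\|_{L^1}=\mathbb E|X_n| .$$
The process $|X_n|$ is a birth-and-death chain on $\{y_i\}$ and a submartingale.

Let $T_i$ be its expected passage time from $y_i$ to $y_{i+1}$, each step lasting $\tau$. Conditioning on the first step gives
$$(1+\omega_i)T_i=2h+(1-\omega_i)T_{i-1},\qquad T_{-1}=0 .$$
Hence $T_i\le2h(i+1)$.

We also claim that $T_i\le4h/\omega_i$. If $\omega_i\le2/(i+1)$, this follows from the first bound. Otherwise $i\ge1$, and (22) gives $\omega_{i-1}\ge(1-\omega_i)\omega_i$. By induction,
$$(1+\omega_i)T_i\le2h+4h/\omega_i\le(1+\omega_i)\,4h/\omega_i .$$

For $r\in[(i+1)h,(i+2)h]$ we have $\Theta(r)\le4\omega_i+1/(i+1)$, by (22) and concavity. So $T_i\Theta(r)\le18h$. The expected time to reach $y_N$ is therefore at most
$$18\int_h^{(N+1)h}\frac{dr}{\Theta(r)} .$$
Choose the largest $N\ge0$ with $(N+1)h\le r_h(t^n/36)$. This expected time is then at most $t^n/2$. By Markov's inequality, $y_N$ is reached by time $t^n$ with probability at least $\frac12$. Doob's inequality gives
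$$\mathbb E|X_n|\ge\tfrac12y_N\ge\tfrac18(N+2)h\ge\tfrac18\,r_h(t^n/36).$$

### (b) Failure without the Osgood condition

This is a discrete form of the Peano phenomenon (compare [20]). Let $\beta(x)=\operatorname{sgn}(x-1)\,\omega(|x-1|)$ and $u_0=1_{x>1}$, and use the Godunov flux.

If $1/h\in\mathbb N+\frac12$, then $x=1$ is a face with $\beta_e=0$. So $u_h(t)=u_0$ for all $t$.

If $1/h=N\in\mathbb N$, then $X_n-1$ has a symmetric law, and $|X_n-1|$ is nondecreasing and starts at $y_0$. By (22), its expected time to reach $y_N>1$ is
$$\sum_{i<N}\frac h{\omega_i}\le t_0:=2\int_0^1\frac{dr}{\omega(r)}<\infty .$$
For $t^n\ge2t_0$ we get $\mathbb P(X_n<0)\ge\frac14$. Thus $u_h(t^n)\ge\frac14$ on $(0,1)$, where $u_0=0$.

The two sequences of meshes therefore have no common limit point. By the existence proof in Section 6, each has a subsequence converging to a BV solution, and these two solutions differ.

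### (c) Failure without the Lipschitz condition

Here $\omega(r)/r\to\infty$ as $r\to0$. We construct $\beta\ge0$ so that, on one sequence of meshes, a sparse set of cells carrying the value $0$ quickly fills most of the line. On a second sequence almost nothing moves.

**Construction.** Let $N_m=2^{m+4}$ for $m\ge1$, so that $\sum1/N_m=\frac1{16}$. We choose negative powers of two $h_1'>h_1>h_2'>h_2>\cdots$ and set
$$O_m=\bigcup_{j\notin N_m\mathbb Z}\Big(jh_m-\frac{h_m}{N_m},\,jh_m\Big),\qquad S_m=\bigcup_{j\in N_m\mathbb Z}\Big((j-\tfrac12)h_m,\,(j+\tfrac12)h_m\Big).$$
These sets will be $1$-periodic, with density at most $1/N_m$.

Given $h_1,\dots,h_{m-1}$, choose $h_m'$ so small that the closed $2h_m'$-neighborhood $U_m$ of $O_1\cup\dots\cup O_{m-1}$ has density at most $\frac18$. This is possible because that union has finitely many components per period. Then choose $h_m$ so small that

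$$N_mh_m\le h_m',\qquad \omega(h_m)\le\frac{h_m'}m,\qquad \kappa_m:=\frac{2^{-m}\omega(h_m)}{8N_m^2}\ge mN_mh_m . \tag{23}$$

Define
$$\beta(x)=\sum_{m\ge1}2^{-m}\,\omega\big(\operatorname{dist}(x,\mathbb R\setminus O_m)\big),\qquad u_0=1-1_{\bigcup_mS_m}.$$
Then $0\le\beta\le1$, the function $v=(1+\beta)/2$ has modulus $\omega$, and $\int_0^1u_0\ge\frac{15}{16}$. Moreover,

$$\beta\le\omega(h_m)\le h_m'/m\qquad\text{outside }O_1\cup\dots\cup O_{m-1}. \tag{24}$$

The Godunov scheme is

$$u_j^{n+1}=(1-\lambda\beta_{j-1/2})\,u_j^n+\lambda\beta_{j-1/2}\,u_{j-1}^n, \tag{25}$$

where $\beta_{j-1/2}$ is the mean of $\beta$ over $((j-1)h,jh)$. Fix $t>0$.

**The meshes $h=h_m'$.** If $K_j\not\subset U_m$, then (24) gives $\beta_{j-1/2}\le h/m$. So $u_j^n$ changes by at most $\tau/m$ per step. Hence
$$\liminf_{m\to\infty}\int_0^1u_{h_m'}(t,x)\,dx\ge\frac{15}{16}-\frac18=\frac{13}{16}.$$

**The meshes $h=h_m$.** Group the cells into blocks $K_{j_0},\dots,K_{j_0+N_m-1}$ with $j_0\in N_m\mathbb Z$. Consider a block that is not contained in $U_m$.

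The interval $((j_0-1)h,j_0h)$ misses $O_1\cup\dots\cup O_m$. By (24) with $m+1$ in place of $m$, we have $\beta_{j_0-1/2}\le h/m$. Since $u_{j_0}^0=0$, it follows that $u_{j_0}^n\le t/m$ for $t^n\le t$.

For every other cell $K_j$ of the block, the interval $((j-1)h,jh)$ contains a component of $O_m$. Integrating over the middle half of that component gives
$$\beta_{j-1/2}\ge\frac{2^{-m}}{2N_m}\,\omega\Big(\frac h{4N_m}\Big)\ge\kappa_m .$$
Induction on $n$ in (25) now yields
$$u_{j_0+i}^n\le\frac tm+2^i\Big(1-\frac{\lambda\kappa_m}2\Big)^n\qquad(0\le i<N_m,\ t^n\le t).$$
By (23), the last term is at most $(2\mathrm e^{-mt^n/2})^{N_m}$. Thus the supremum of $u_{h_m}(t,\cdot)$ outside $U_m$ tends to zero, and
$$\limsup_{m\to\infty}\int_0^1u_{h_m}(t,x)\,dx\le\frac18 .$$

Consequently $\int_0^T\!\int_0^1u_h\,dx\,dt$ has no limit as $h\to0$, for any $T>0$. Since $0\le u_h\le1$, the family $u_h$ has no limit in distributions. ∎

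## 8. How fine must the mesh be for a resonant interface?

The exponential factor in (12) cannot be removed, and this determines the resolution needed in the worst case.

**Corollary 5.** *For the model and the Lax–Friedrichs scheme of Theorem 3, consider the worst $L^1$ error over all $1/\eta$-Lipschitz color functions and all data with $TV(u_0)\le1$. Along a sequence $(h,\eta)\to(0,0)$, this error tends to zero on every bounded time interval if and only if $\eta\log(1/h)\to\infty$.*

*Proof.* By (12), $r_h(t)^2\le2h\,\mathrm e^{2t/\eta}$ for $\eta\le1$. Sufficiency therefore follows from Theorem 2.

For necessity, take $\omega(r)=\min(r/\eta,1)$. By (12), $r_h\ge\eta$ by time $\frac\eta2\log(1/h)$, and $r_h'\ge1$ afterwards. Theorem 3(a) then bounds the error at time $t^n$ from below by
$$\frac18\Big(\frac{t^n}{36}-\frac\eta2\log\frac1h\Big).$$
If $\eta\log(1/h)$ is bounded along a subsequence, this stays away from zero at a sufficiently large fixed time. ∎

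We do not claim that the exponent $1/4$ in Theorem 1(c), or the CFL constant in case (G), is optimal.
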